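\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Lie}{\mathsf{Lie}_\infty\mathsf{Grp}}
\newcommand{\Euc}{\mathsf{Euc}_\infty\mathsf{Grp}}
\newcommand{\LC}{\mathsf{LC}_\infty\mathsf{Grp}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\loc}{\mathrm{loc}}
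\newcommand{\tG}{\widetilde{G}}
\newcommand{\hq}{/\!/}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\colim}{colim}

\title{Hilbert's Fifth Problem for $\infty$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to a locally compact $\infty$-group a sequence of germs of locally compact groups, its local homotopy groups, and show that it is equivalent to a Lie $\infty$-group exactly when none of them has small subgroups. From this we solve Hilbert's fifth problem for higher groups: every reduced Kan simplicial topological manifold is equivalent to a finite-dimensional Lie $\infty$-group, and forgetting the smooth structure is an equivalence of $\infty$-categories. For finite $n$, every locally compact, locally contractible $n$-group is equivalent to a Lie $n$-group.
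\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lie $\infty$-group, in the sense of Henriques \cite{Hen}, is a simplicial manifold $X$ with a single vertex whose horn maps
\[
\lambda^k_i\colon X_k\to \Lambda^k_iX
\]
are surjective submersions. In this paper all manifolds are finite-dimensional. Nerves of Lie groups are the basic examples, and the string 2-group \cite{SP} is the best known higher one. Much of Lie's own theory now extends to these objects. Rogers and Wolfson \cite{RW} proved that every finite-type Lie $\infty$-algebra integrates to one. Differentiation and van Est theorems are available by work of Nuiten \cite{Nui}, Cabrera and del Hoyo \cite{CdH}, and others cited there.

All of this starts from a smooth structure. For ordinary groups, the deepest foundational result is that no smooth structure need be given. By the solution of Hilbert's fifth problem, due to Gleason, Montgomery, Zippin and Yamabe \cite{Gle,MZ,Yam}, a topological group which is a manifold is a Lie group in exactly one way, and a locally compact group is a Lie group if and only if it has no small subgroups. We prove both statements for $\infty$-groups.

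\medskip
\noindent\textbf{The Main Theorem.}
Call a simplicial space with one vertex a \textbf{locally Euclidean $\infty$-group} if its spaces of simplices are topological manifolds and its horn maps are surjective topological submersions. This is the definition above with the word ``smooth'' deleted. Call it a \textbf{locally compact $\infty$-group} if its spaces of simplices are locally compact and second countable and its horn maps are open surjections.

As usual, such objects are compared through the pointed stacks which they present. We use stacks on smooth manifolds for Lie $\infty$-groups, stacks on topological manifolds for locally Euclidean ones, and stacks on compact spaces (condensed anima) for locally compact ones. This gives $\infty$-categories and forgetful functors
\[
\Lie\to\Euc\to\LC .
\]

\begin{theorem}[Hilbert's fifth problem for $\infty$-groups]\label{t:main}
Every locally Euclidean $\infty$-group is equivalent to a Lie $\infty$-group. More precisely, the forgetful functor
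\[
\Lie\to\Euc
\]
is an equivalence of $\infty$-categories.
\end{theorem}

Thus the smooth structure exists and is unique up to a contractible space of choices, and every continuous morphism or higher homotopy is smooth up to coherent homotopy. Every invariant of Lie $\infty$-groups under smooth equivalence is a topological invariant, and is defined for all locally Euclidean $\infty$-groups. One cannot replace equivalence by isomorphism.

\begin{example*}
Let $M$ be a pointed topological manifold with no smooth structure \cite{Ker}. Labelling the edges of a simplex by arbitrary points of $M$ gives a locally Euclidean $2$-group with $X_k=M^{\binom{k+1}{2}}$. It is not isomorphic to a smooth simplicial manifold, though it is equivalent to a point.
\end{example*}

\noindent\textbf{Local Homotopy Groups.}
One would like to apply the classical theorem to the homotopy groups $\pi_nX$ and then to smooth the $k$-invariants. The first step meets two obstacles. The groups $\pi_nX$ need not be Hausdorff: groups such as $\R/(\Z+\sqrt2\,\Z)$ already occur in Henriques' integrations \cite[Ex.~7.10]{Hen}. More seriously, $\pi_nX$ is only a subquotient of $X_n$. Without a rank theorem there is no evident reason for it to be locally connected, let alone locally Euclidean.

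We remove the first obstacle by showing that $\pi_nX$ always has the same germ at the identity as a Hausdorff locally compact group $\pi_n^{\loc}X$ (Proposition~\ref{p:local}). This group is well defined up to local isomorphism, and we call it the $n$-th \textbf{local homotopy group}. For $\pi_nX=\R/(\Z+\sqrt2\,\Z)$ it is $\R$.

\begin{theorem}[No small subgroups; Section~\ref{s:post}]\label{t:nss}
The functor $\Lie\to\LC$ is fully faithful. A locally compact $\infty$-group $X$ is in its essential image if and only if $\pi_n^{\loc}X$ has no small subgroups for every $n\ge1$.
\end{theorem}

The proof rests on an intrinsic description of Lie $\infty$-groups. A sheaf of groups $A$ is \textbf{quasi-Lie} if there is an exact sequence
\begin{equation}\label{e:ql}
1\to\Gamma\to\tG\to A\to\Pi\to1
\end{equation}
in which $\tG$ is a connected, simply connected Lie group and $\Gamma$, $\Pi$ are countable discrete groups. The image of $\Gamma$ need not be closed.

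\begin{theorem}[Recognition; Section~\ref{s:post}]\label{t:rec}
In each of the three kinds of stacks above, a pointed connected stack whose homotopy groups are all quasi-Lie is presented by a Lie $\infty$-group.
\end{theorem}

For smooth stacks the converse is Proposition~\ref{p:smooth}. Henriques' integration of a finite-type Lie $\infty$-algebra has quasi-Lie homotopy groups \cite[Thm.~6.4]{Hen}. So, at the level of stacks on finite-dimensional manifolds, the main theorem of \cite{RW} is a special case of Theorem~\ref{t:rec}. Our proof of Theorem~\ref{t:rec} follows the strategy of Rogers and Wolfson, which is to climb the Postnikov tower from a good hypercover of the nerve of a Lie group, and it uses their construction of that hypercover.

\medskip
\noindent\textbf{The Main Theorem Revisited: Excluding Small Subgroups.}
We remove the second obstacle by a cohomological argument. The cohomology of a locally contractible space does not distinguish the product $\Z^\N$ from the same group made discrete. A compact abelian group which is not a Lie group does distinguish them. This leads to the first part of the next theorem, in which the horn maps are only assumed to be open.

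\begin{theorem}[Sections~\ref{s:lc} and~\ref{s:n}]\label{t:lc}
Let $X$ be a locally compact $\infty$-group such that each $X_k$ has a basis of contractible open sets.
\begin{enumerate}
\item If $\pi_1^{\loc}X$ is a Lie group, then so is every $\pi_n^{\loc}X$, and $X$ is equivalent in $\LC$ to a Lie $\infty$-group.
\item If $X$ is an $n$-group with $n<\infty$, then $X$ is equivalent in $\LC$ to a Lie $n$-group.
\end{enumerate}
\end{theorem}

Part (2) uses Serre's theorem that a compact simple Lie group has infinitely many nonzero homotopy groups. We do not know whether it holds for $n=\infty$. Theorem~\ref{t:main} needs no bound on $n$, because for submersions Michael's selection theorem lets us bound the dimension of $\pi_1^{\loc}X$.

\medskip
\noindent\textbf{Earlier Work.}
We use the classical theory as an input, together with its extension to local groups by Goldbring and van den Dries \cite{Gol,DG}. The case $n=1$ of Theorem~\ref{t:lc}(2) is known; see Hofmann and Neeb \cite{HN}. For central extensions of Lie groups by Lie 2-groups of the form $BA$, the passage from continuous to smooth is a comparison of group cohomologies, by Schommer-Pries \cite{SP} and Wagemann--Wockel \cite{WW}. Our Proposition~\ref{p:cochains} extends the underlying theorem of Hochschild and Mostow \cite{HoM}. Ra\'zny \cite{Raz} treated Hilbert's fifth problem for transitive groupoids. We know of no earlier result of this kind for higher groups which does not assume that the homotopy groups are Lie groups.

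In a locally Euclidean 2-group, $\pi_2X$ acts freely on the manifold $X_2$, so this case is close to the Hilbert--Smith conjecture, of which a proof has recently been announced \cite{HS}. For $\infty$-groups there is no such action, and we make no use of that conjecture.

\medskip
\noindent\textbf{Outline.}
Section~\ref{s:prelim} fixes conventions and states the main results that we quote. Section~\ref{s:local} constructs the local homotopy groups. Section~\ref{s:post} proves Theorems~\ref{t:rec} and~\ref{t:nss}, with one analytic step deferred to Appendix~\ref{app}. Section~\ref{s:lc} proves Theorem~\ref{t:lc}(1), Section~\ref{s:main} proves Theorem~\ref{t:main}, and Section~\ref{s:n} treats $n$-groups.

\section{Preliminaries}\label{s:prelim}

\subsection{Topological $\infty$-groups}
Topological spaces are Hausdorff and manifolds are second countable. A map $Y\to B$ is a \emph{topological submersion} if every point of $Y$ has an open neighborhood which is homeomorphic over $B$ to $O\times\R^d$, with $O\subset B$ open. Such maps are open and stable under pullback. An $\infty$-group of any of our three kinds is an \emph{$n$-group} if $\lambda^k_i$ is an isomorphism for $k>n$.

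We write $*$ for the vertex of $X$ and all its degeneracies, $\partial x=(d_0x,\dots,d_kx)$ for the boundary of $x\in X_k$, and $X^\delta$ for the underlying Kan complex. If a finite simplicial set $L'$ is obtained from $L$ by filling horns, then $\hom(L',X)\to\hom(L,X)$ is a composite of pullbacks of horn maps. For a Lie $\infty$-group it follows that the horn spaces are manifolds, that their formation commutes with tangent bundles, and that the face maps are submersions \cite[\S2]{Hen}.

\subsection{Three $\infty$-topoi}
Let $\Sh^\infty$ and $\Sh^0$ be the $\infty$-topoi of hypercomplete sheaves of spaces on smooth and on topological manifolds, for open covers. Let $\Cond$ be the $\infty$-topos of condensed anima of Clausen and Scholze \cite{Sch}, with the usual cardinal bound. Its objects are presheaves of spaces on extremally disconnected compact spaces which take finite disjoint unions to products. Locally compact spaces embed fully faithfully in $\Cond$, compatibly with finite limits \cite[Prop.~1.7]{Sch}. Surjections of compact spaces become epimorphisms, and hence so do open surjections of locally compact spaces.

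The letter $\E$ denotes any of these three $\infty$-topoi. Its \emph{test objects} are the manifolds, respectively the extremally disconnected spaces. An object is \emph{discrete} if it is a constant sheaf, and $A^\delta\subset A$ denotes the discrete subgroup on the points $A(*)$ of a sheaf of groups $A$. A simplicial object \emph{presents} its colimit in $\E$, which we denote by the same letter. There are colimit-preserving functors $\Sh^\infty\to\Sh^0\to\Cond$ taking each manifold to itself. We define $\Lie$, $\Euc$ and $\LC$ as full subcategories of the pointed objects of $\Sh^\infty$, $\Sh^0$ and $\Cond$.

We use the following standard facts.
\begin{enumerate}
\item[(T1)] Every object of $\E$ is the limit of its Postnikov tower. For simplicial sheaves whose horn maps are epimorphisms, homotopy groups are given by the usual simplicial formula, and pullbacks along Kan fibrations are homotopy pullbacks. Evaluation at the point commutes with limits, colimits and homotopy groups.
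\item[(T2)] Let $T$ be a manifold or, if $\E=\Cond$, a paracompact locally compact space. Then $H^k_\E(T;\R)=0$ for $k>0$, and for a discrete abelian group $\Gamma$ the group $H^k_\E(T;\Gamma)$ is ordinary sheaf cohomology. In particular it is homotopy invariant.
\end{enumerate}
For $\E=\Cond$ and compact $T$, (T2) is \cite[Thms.~3.2, 3.3]{Sch}; see also \cite{Dyc}. The general case follows by the Leray spectral sequence.

\subsection{Locally compact groups}
We quote three results.
\begin{enumerate}
\item[(G1)] A locally compact group is a Lie group if and only if it has no small subgroups. A connected metrizable locally compact group $G$ is the inverse limit of Lie groups $G/K_j$, for a decreasing sequence of compact normal subgroups $K_j$, and one-parameter subgroups of $G/K_j$ lift to $G$ \cite{Gle,Yam}, \cite[Ch.~IV]{MZ}.
\item[(G2)] In a connected locally compact group, every neighborhood of the identity contains one which is the direct product of a local Lie group and a compact subgroup \cite{Iwa,Yam}.
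\item[(G3)] Every locally compact local group is locally isomorphic to a topological group \cite[Thm.~1.1]{DG}.
\end{enumerate}

\subsection{Lifting sequences}
An $\infty$-group has no translation maps. The following elementary lemma takes their place.

\begin{lemma}\label{l:transport}
Let $p\colon F\to F'$ be a Kan fibration of reduced Kan complexes which is onto on $\pi_m$, where $m\ge1$. If $x\in F_m$ and $y\in F'_m$ satisfy $\partial y=\partial p(x)$, then there is $x'\in F_m$ with $\partial x'=\partial x$ and $p(x')=y$.
\end{lemma}
\begin{proof}
The homotopy classes rel boundary of simplices with boundary $\partial x$ form a torsor under $\pi_mF$, and likewise in $F'$, compatibly with $p$. So there is $x''$ with $\partial x''=\partial x$ such that $p(x'')$ is homotopic to $y$ rel boundary. Lift the homotopy rel boundary.
\end{proof}

For a compact metrizable space $C$, let $C^+$ be the one-point compactification of $C\times\N$, and let $X(C^+)$ be the simplicial set of germs at infinity of maps $C^+\to X_k$. A simplex is a sequence of maps $C\to X_k$ converging uniformly to a point, considered up to finitely many terms. Taking the limit gives a map $X(C^+)\to X^\delta$, which is split by the constant sequences. Below, $D$ is a closed disk.

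\begin{lemma}\label{l:seq}\mbox{}
\begin{enumerate}
\item If $X$ is locally compact, then $X(\mathrm{pt}^+)\to X^\delta$ is a Kan fibration.
\item Let $p\colon Y\to B$ be a topological submersion. Suppose that $f_j\colon\partial D\to Y$ converge uniformly to $y$, and that $g_j\colon D\to B$ extend $pf_j$ and converge uniformly to $p(y)$. Then for large $j$ there are lifts of $g_j$ extending $f_j$ which converge uniformly to $y$.
\item If $X$ is locally Euclidean, then $X(C^+)\to X^\delta$ and $X(D^+)\to X((\partial D)^+)$ are Kan fibrations.
\end{enumerate}
\end{lemma}
\begin{proof}
Along an open map of metrizable spaces, a convergent sequence lifts to one converging to any given preimage of its limit. This gives (1). For (2), work in a chart $O\times\R^d$ and cone off the second coordinate. Part (3) follows from (2) and the existence of local sections through every point.
\end{proof}

The fibers of a map $p\colon Y\to B$ of metrizable spaces are \emph{equi-$LC^k$} if the following holds for $0\le l\le k$. Whenever maps $f_j\colon S^l\to Y$ converge uniformly to a point and each has image in a fiber, they extend for large $j$ to disks in the same fibers which converge uniformly to that point. For $k=-1$ the condition is empty. Michael's selection theorem \cite[Thm.~1.2]{Mic}, applied to the set-valued map $t'\mapsto p^{-1}(f(t'))$, gives:

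\begin{theorem}[Michael]\label{t:michael}
Let $p\colon Y\to B$ be an open surjection of second countable locally compact spaces with equi-$LC^k$ fibers. Let $T$ be metrizable of dimension at most $k+1$, and let $y\in Y$. Then every germ $f\colon(T,t)\to(B,p(y))$ lifts to a germ $(T,t)\to(Y,y)$.
\end{theorem}

\section{Local homotopy groups}\label{s:local}

\subsection{Construction}\label{ss:constr}
Fix a locally compact $\infty$-group $X$ and $n\ge1$, and let $A=\pi_nX$ in $\Cond$. Define closed subspaces
\[
Z=\{x\in X_n:\partial x=*\},\qquad
R=\{w\in X_{n+1}: d_0w\in Z,\ d_iw=*\text{ for }i\ge2\}.
\]
We write $Z_n$, $R_n$ and so on when $n$ varies. The maps $d_0,d_1\colon R\to Z$ are pullbacks of horn maps, so they are open surjections. For $S$ extremally disconnected, the continuous maps $S\to X_k$ form a Kan complex. Its $n$-th homotopy group $A(S)$ is the quotient of $Z(S)$ by the image of $(d_0,d_1)\colon R(S)\to Z(S)^2$.

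Let $E$ be the image of $R$ in $Z\times Z$, \emph{with the quotient topology from $R$}. We claim that $R\to E$ is open. Suppose that $w_j\to w$ in $R$ and $\partial w'=\partial w$. Lemma~\ref{l:transport}, applied to the split fibration $X(\mathrm{pt}^+)\to X^\delta$, gives $w_j'\to w'$ with $\partial w'_j=\partial w_j$. So the saturation of an open subset of $R$ is open, as claimed. The relation of having the same boundary is also closed, so $E$ is Hausdorff, locally compact and second countable.

As $R\to E$ is an epimorphism in $\Cond$ and $E\to Z\times Z$ is injective, we have
\begin{equation}\label{e:E}
E=Z\times_AZ\quad\text{in }\Cond .
\end{equation}
In particular, the unit, inverse and composition maps of the equivalence relation $E$ are continuous. Its two projections to $Z$ are open.

Choose a compact neighborhood $C$ of $(*,*)$ in $E$, with interior $C^\circ$. The set $(C\cup C^{-1}\cup C\!\cdot\!C)\smallsetminus C^\circ$ is compact and omits $(*,*)$, so it is disjoint from $U\times U$ for a small open neighborhood $U$ of $*$ in $Z$. We can also arrange that the diagonal of $U$ lies in $C^\circ$. Then
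\[
E_U:=C\cap(U\times U)=C^\circ\cap(U\times U)
\]
is an equivalence relation on $U$. It is open in $E$ and closed in $U\times U$, and it inherits the same topology from both, since $C$ is compact. Hence $G:=U/E_U$ is Hausdorff, locally compact and second countable, and the quotient map $q\colon U\to G$ is open. Put $e=q(*)$. The map $U\to A$ descends to $\varphi\colon G\to A$.

\begin{proposition}\label{p:local}
For every pointed compact space $(S,s)$, composition with $\varphi$ is a bijection
\[
\{\text{germs }(S,s)\to(G,e)\}\longrightarrow\{\text{germs }(S,s)\to(A,1)\}.
\]
Consequently $(G,e)$ is the germ of a metrizable locally compact group for which $\varphi$ is a local homomorphism. This group is determined by $A$ up to local isomorphism.
\end{proposition}
\begin{proof}
Let $f,g\colon(S,s)\to(G,e)$ satisfy $\varphi f=\varphi g$. Let $P$ be the space of triples $(s',z,z')\in S\times U\times U$ with $qz=f(s')$ and $qz'=g(s')$. Then $P\to S$ is open, and by \eqref{e:E} the pair $(z,z')$ defines a continuous map $P\to E$. The preimage of $E_U$ is an open neighborhood of $(s,*,*)$. Its image is a neighborhood of $s$ on which $f=g$. This proves injectivity.

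Now let $f\colon(S,s)\to(A,1)$. Choose a surjection $S'\to S$ from an extremally disconnected space and a lift $S'\to Z$ of $f$, and let $F\subset S'$ be the fiber over $s$. The space $P=S'\times_AZ=S'\times_ZE$ is locally compact, and $P\to S'$ is open. It contains the compact set $F\times\{*\}$. The second projections define a continuous map $P\times_SP\to E$ which takes $(F\times\{*\})^2$ to $(*,*)$. By compactness, $F\times\{*\}$ has a compact neighborhood $P_0$ such that $P_0\times_SP_0$ maps into $E_U$.

The image of $P_0$ in $S'$ is a neighborhood of $F$. As $S'\to S$ is closed and onto, the image $S_0$ of $P_0$ in $S$ is a neighborhood of $s$. The map $P_0\to U\to G$ is constant on the fibers of $P_0\to S_0$, so it descends to a pointed lift $S_0\to G$ of $f$. This proves surjectivity.

Thus $(G,e)$ represents a group-valued functor on germs of compact spaces, and this functor depends only on $A$. By the Yoneda lemma $(G,e)$ is the germ of a local group. Now apply (G3).
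\end{proof}

\begin{definition}
The group of Proposition~\ref{p:local} is the \emph{local homotopy group} $\pi_n^{\loc}X$. We also denote it by $G$, identifying it with $U/E_U$ near $e$.
\end{definition}

For $n\ge2$ the germ is commutative. Passing to an open subgroup, we may then take $G=\R^d\times K$ with $K$ compact, abelian and metrizable.

\begin{lemma}\label{l:moddelta}
For $n\ge2$ there is an isomorphism $A/A^\delta\cong G/G^\delta$ of condensed abelian groups.
\end{lemma}
\begin{proof}
Let $a\in A(S)$ with $S$ extremally disconnected. By Proposition~\ref{p:local}, each point has a clopen neighborhood on which $a=a_0+\varphi(g)$, with $a_0$ constant and $g$ taking values in a small neighborhood of $0$. For two such expressions on the same set, $\varphi(g-g')$ is constant, so $g-g'$ is locally constant by the same proposition. The classes of the maps $g$ therefore glue to an element of $(G/G^\delta)(S)$. This defines a homomorphism $A/A^\delta\to G/G^\delta$. Its inverse takes a map which is locally $g_0+g$, with $g_0$ constant and $g$ small, to the class which is locally $\varphi(g)$.
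\end{proof}

\subsection{Quasi-Lie groups}
A map from a connected manifold to a discrete sheaf of sets is constant. We use this repeatedly. For instance, it shows that $\Gamma$ is central in \eqref{e:ql}.

\begin{lemma}\label{l:global}
Let $A$ be a sheaf of groups in $\E$ and $\tG$ a connected, simply connected Lie group. Let $\varphi$ be a local homomorphism from $\tG$ to $A$ which is bijective on pointed germs of maps from test objects. Then the germ of $\varphi$ extends to a homomorphism $\Phi\colon\tG\to A$ with discrete kernel, normal image and discrete cokernel.

If $\E=\Cond$, the same holds for $\tG\times K$, with $K$ compact and $\varphi$ defined and multiplicative near $\{e\}\times K$, except that we assert only that the kernel and the sheaf of cosets are discrete.
\end{lemma}
\begin{proof}
Let $O$ be a small connected symmetric neighborhood of $e$. By the monodromy principle, $\varphi|_O$ extends on points to a homomorphism $\varphi_0\colon\tG\to A(*)$. The maps $x\mapsto\varphi_0(g)\varphi(g^{-1}x)$ on the sets $gO$ agree on overlaps. They glue to $\Phi\colon\tG\to A$ with $\Phi(gx)=\varphi_0(g)\Phi(x)$ for every point $g$.

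For a point $h\in O$, the identity $\Phi(xh)=\Phi(x)\varphi_0(h)$ holds near $x=e$, hence everywhere. It then holds for all $h\in\tG$. For $x,y$ near $e$ we get
\[
\Phi(gx\cdot yh)=\varphi_0(g)\varphi(x)\varphi(y)\varphi_0(h)=\Phi(gx)\Phi(yh),
\]
so $\Phi$ is a homomorphism. In the second case $\Phi$ commutes with $\varphi|_K$, because $\varphi|_O$ does, and we take their product.

Injectivity on germs says that sections of the kernel are locally constant. Surjectivity says that every section of $A$ is locally a point of $A$ times a section of the image, so the sheaf of cosets is discrete. Finally, in the first case, for $a\in A(*)$ the map $g\mapsto a\Phi(g)a^{-1}$ from $\tG$ to the cosets is constant, so the image is normal.
\end{proof}

\begin{corollary}\label{c:cond}
If $\pi_n^{\loc}X$ is a Lie group, then $\pi_nX$ is quasi-Lie in $\Cond$.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:global}, only the countability of $\Gamma$ and $\Pi$ is left. The map $Z\to\Pi$ is locally constant and onto, so $\Pi$ is countable. The points of $U/E_U$ killed by $\varphi$ are the $E_U$-classes of points equivalent to $*$. These are disjoint open subsets of the second countable fiber of $E\to Z$ over $*$. So $\Gamma$ meets a neighborhood of $e$ in a countable set, and is therefore countable.
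\end{proof}

To obtain the same conclusion for open covers we need to lift maps from manifolds. Let $r\in\{0,\infty\}$, and let $X$ be locally Euclidean if $r=0$ and Lie if $r=\infty$. A pair $z,z'\in Z$ defines a $\Lambda^{n+1}_1$-horn with faces $d_2=z$, $d_0=z'$ and all others $*$. Filling it by a local section through $*$ and applying $d_1$ gives a germ $\mu\colon(Z\times Z,*)\to(Z,*)$ which induces the product of $\pi_nX$. By Proposition~\ref{p:local},
\begin{equation}\label{e:mu}
q\mu(z,z')=q(z)q(z')\quad\text{near }(*,*).
\end{equation}

\begin{lemma}\label{l:crit}
Suppose that $G$ is a Lie group, that $q$ has a $C^r$ local section $\sigma$ with $\sigma(e)=*$, and that $C^r$ germs of maps from Euclidean spaces to $E_U$ lift to $R$. If $r=\infty$, suppose also that $Z\subset X_n$ and $E_U\subset U\times U$ are submanifolds and that $q$ is smooth. Then $\pi_nX$ is quasi-Lie in $\Sh^r$.
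\end{lemma}
\begin{proof}
Let $(T,t)$ be a pointed manifold. A germ of a section of $\pi_nX$ with value $1$ at $t$ is represented by a $C^r$ germ $f\colon T\to Z$. We may assume $f(t)=*$: lift $f$ along the submersion $d_0\colon R\to Z$ through a homotopy from $f(t)$ to $*$, and apply $d_1$.

Two such germs $f,f'$ have the same class if and only if $(f,f')$ lifts to $R$. A lift maps into $E_U$ near $t$, so it forces $qf=qf'$. The converse holds by hypothesis. Hence $g\mapsto[\sigma(g)]$ is bijective on pointed germs, and by \eqref{e:mu} it is a local homomorphism. Apply Lemma~\ref{l:global}. The kernel and cokernel are computed on points, so they are the countable groups of Corollary~\ref{c:cond}.
\end{proof}

\subsection{The homotopy groups of a Lie $\infty$-group}

\begin{lemma}\label{l:rank}
If $X$ is a Lie $\infty$-group, then $\partial\colon X_m\to X_{m-1}^{m+1}$ has locally constant rank for all $m\ge1$.
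\end{lemma}
\begin{proof}
Let $\fk_x$ be the kernel of the differential of $\partial$ at $x$. The simplex $y=s_0x$ has $d_0y=x$ and $d_{m+1}y=s_0d_mx$. Consider tangent vectors $\xi$ at $y$ with $d_i\xi=0$ for $1\le i\le m$. By the simplicial identities, $d_0\xi\in\fk_x$ if and only if $d_{m+1}\xi\in\fk_{s_0d_mx}$. Let $L_x$ be the space of vectors satisfying all these conditions. Since the horn maps are submersions, there are exact sequences
\[
0\to\ker T_y\lambda^{m+1}_{m+1}\to L_x\xrightarrow{d_0}\fk_x\to0,\qquad
0\to\ker T_y\lambda^{m+1}_{0}\to L_x\xrightarrow{d_{m+1}}\fk_{s_0d_mx}\to0 .
\]
So $\dim\fk_x-\dim\fk_{s_0d_mx}$ is locally constant in $x$. As $(s_0d_m)^mx=*$, so is $\dim\fk_x$.
\end{proof}

\begin{proposition}\label{p:smooth}
Let $X$ be a Lie $\infty$-group. Then every $\pi_n^{\loc}X$ is a Lie group and every $\pi_nX$ is quasi-Lie in $\Sh^\infty$. Every continuous simplicial map from $X$ to the nerve $NH$ of a Lie group is smooth.
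\end{proposition}
\begin{proof}
By Lemma~\ref{l:rank}, $Z$ is a submanifold, and hence so is $R$. The differential of $R\to Z\times Z$ at $w$ has kernel $\fk_w$, so this map has locally constant rank. Since $R\to E$ is open, the rank theorem makes $E$ a manifold for which $R\to E$ is a submersion and $E\to Z\times Z$ is an immersion. Thus $E_U$ is a closed submanifold of $U\times U$ whose projections are submersions. By Godement's criterion $U/E_U$ is a manifold and $q$ is a submersion. The local group law is smooth by \eqref{e:mu}, and Lemma~\ref{l:crit} applies.

A continuous map $X\to NH$ is determined by its component $f\colon X_1\to H$, which induces a homomorphism $\pi_1X^\delta\to H$. Take $n=1$. Then $f\sigma$ is a continuous local homomorphism of Lie groups, so it is smooth. Near any $x_0\in X_1$ we have $[x]=[x_0][\sigma(g(x))]$ for a smooth germ $g$. So $f(x)=f(x_0)\,f\sigma(g(x))$ is smooth.
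\end{proof}

\section{Postnikov theory and smoothing}\label{s:post}

\subsection{Elementary fibrations}
A \emph{coefficient pair} $(\Theta,M)$ is either a finite-dimensional real vector space $M$ with $\Theta=\GL(M)$, or a countable discrete abelian group $M$ with an action of a countable discrete group $\Theta$. For $m\ge1$ there is a Kan fibration of Lie $\infty$-groups
\begin{equation}\label{e:univ}
WK(M,m)\hq\Theta\to K(M,m+1)\hq\Theta
\end{equation}
over $N\Theta$; see \cite[\S2.3]{RW}. In degree $k$ it is a trivial bundle with fiber $M^{\binom km}$. Its source is equivalent to $N\Theta$, and in $\E$ it presents the zero section of the twisted Eilenberg--Mac Lane object $K(M,m+1)\hq\Theta$. An \emph{elementary fibration of level $m$} in $\E$ is a pullback of such a map.

\begin{lemma}\label{l:equiv}
Let a quasi-Lie group $\pi$ act on an abelian quasi-Lie group $A$. Then the sequence \eqref{e:ql} for $A$ is an exact sequence of $\pi$-modules
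\[
0\to\Gamma\to V\to A\to\Pi\to0,
\]
where $V$ is a vector space on which $\pi$ acts through a homomorphism to $\GL(V)$, and $\pi$ acts on $\Gamma$ and $\Pi$ through a countable discrete quotient.
\end{lemma}
\begin{proof}
The commutator map of $V=\tG$ takes values in $\Gamma$, so it is trivial, and $V$ is a vector space. Let $S$ be a test object and let $S\times\R\to A$ be additive in the second variable. Its image in $\Pi$ vanishes, as $\R$ is connected. The obstruction to lifting it to $V$ lies in $H^1(S\times\R;\Gamma)\cong H^1(S\times\{0\};\Gamma)$, and so vanishes. There is a unique lift which is zero on $S\times\{0\}$. It is additive, since its defect is a map $S\times\R^2\to\Gamma$ vanishing on $S\times\{0\}$.

Hence the sheaf of $\R$-modules $\underline{\Hom}(\R,A)$ is $V$, and $V\to A$ is evaluation at $1$. So $\pi$ acts linearly on $V$, compatibly with this map, and it acts on the kernel and cokernel. A connected Lie group acts trivially on a discrete sheaf, which gives the last claim.
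\end{proof}

\begin{lemma}\label{l:tower}
Let $\cX\in\E$ be pointed and connected with quasi-Lie homotopy groups. Then $\cX$ is the limit of a tower $\cdots\to\cY^1\to\cY^0=NH$ of elementary fibrations whose levels tend to infinity, where $H$ is a Lie group.
\end{lemma}
\begin{proof}
Write \eqref{e:ql} for $\pi_1\cX$. A section of $\tG$ whose commutators with $\tG$ lie in $\Gamma$ is central, by connectedness. So $A_1:=Z(\tG)/\Gamma$ is the center of $\tG/\Gamma$, and is therefore normal in $\pi_1\cX$. It is an abelian quasi-Lie group. The quotient $H=\pi_1\cX/A_1$ is a countable disjoint union of cosets of the Lie group $\tG/Z(\tG)$, so it is a Lie group.

Put $\cX_0=NH$ and $\cX_n=\tau_{\le n}\cX$ for $n\ge1$, and put $A_n=\pi_n\cX$ for $n\ge2$. Each map $\cX_n\to\cX_{n-1}$ is an $n$-gerbe banded by the $\pi_1\cX_{n-1}$-module $A_n$. It is therefore a pullback of the zero section of $K(A_n,n+1)$, formed in the slice of $\E$ over $\cX_{n-1}$; see \cite{Gir} for $n=1$ and \cite[\S7.2.2]{HTT} in general. By Lemma~\ref{l:equiv} this zero section factors in the slice as
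\[
*\to K(V,n+1)\to K(V/\Gamma,n+1)\to K(A_n,n+1).
\]
The three maps are pullbacks of the zero sections of $K(V,n+1)$, $K(\Gamma,n+2)$ and $K(\Pi,n+1)$, respectively. So $\cX_n\to\cX_{n-1}$ is a composite of three elementary fibrations of levels $n$ or $n+1$. Now use (T1).
\end{proof}

\subsection{Good models}
Let $X$ be a Lie $\infty$-group and $\rho\colon X\to N\Theta$ a smooth simplicial map. For $r\in\{0,\infty\}$, let $C^*_r(X;M)$ be the complex of $C^r$ maps $X_k\to M$, with differential
\[
(\delta f)(x)=\rho(x|_{01})f(d_0x)+\sum_{i\ge1}(-1)^if(d_ix).
\]
The following is proved in Appendix~\ref{app}. It is trivial when $M$ is discrete.

\begin{proposition}\label{p:cochains}
The inclusion $C^*_\infty(X;M)\subset C^*_0(X;M)$ is a chain homotopy equivalence.
\end{proposition}

Following \cite{RW}, a simplicial manifold is \emph{good} if every component of every level is contractible. By \cite[\S5.4, Prop.~5.20 and the remarks following it]{RW}, the nerve of any Lie group $H$ has a good, reduced, \'etale hypercover $Y^0\to NH$. Thus $Y^0$ is a good Lie $\infty$-group and the relative boundary maps are surjective local diffeomorphisms. In particular $Y^0\to NH$ is an equivalence in each $\E$.

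\begin{lemma}\label{l:strict}
Let $Y$ be a good Lie $\infty$-group. Every map $Y\to K(M,m+1)\hq\Theta$ in $\E$ is homotopic to a smooth simplicial map.
\end{lemma}
\begin{proof}
The composite to $N\Theta$ classifies a $\Theta$-torsor on $Y$. A trivialization over $Y_0=*$ turns its descent datum into a continuous simplicial map $Y\to N\Theta$, which is smooth by Proposition~\ref{p:smooth}. Lifts of this map are classified by $H^{m+1}_\E(Y;M)$. In the spectral sequence
\begin{equation}\label{e:ss}
E_1^{k,l}=H^l_\E(Y_k;M)\Longrightarrow H^{k+l}_\E(Y;M),
\end{equation}
the rows $l>0$ vanish by (T2) and goodness. By Proposition~\ref{p:cochains} our class is represented by a smooth cocycle, which we may take to be normalized. A smooth normalized cocycle is the same thing as a smooth simplicial lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rec}]
Take the tower of Lemma~\ref{l:tower} and a good model $Y^0$ of $NH$. Suppose that $\cY^j$ is presented by a good Lie $\infty$-group $Y^j$. By Lemma~\ref{l:strict}, the map classifying $\cY^{j+1}\to\cY^j$ is presented by a smooth simplicial map. Let $Y^{j+1}$ be the pullback of \eqref{e:univ} along it. It is a Lie $\infty$-group with
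\[
Y^{j+1}_k\cong Y^j_k\times M^{\binom km},
\]
so it is good and agrees with $Y^j$ in degrees below $m$. By (T1), $Y^{j+1}\to Y^j$ presents $\cY^{j+1}\to\cY^j$.

The levels tend to infinity, so the tower $Y^j$ stabilizes in each degree to a Lie $\infty$-group $Y$. For fixed $n$, the map $\tau_{\le n}Y\to\tau_{\le n}Y^j$ is an equivalence for large $j$. By (T1), $Y$ is the limit of the $Y^j$ in each of the three $\infty$-topoi. Hence $Y\simeq\cX$ in $\E$. The equivalence can be made pointed, since the space $\cX(*)$ is connected.
\end{proof}

\subsection{Uniqueness of the smooth structure}

\begin{proposition}\label{p:ff}
For Lie $\infty$-groups $X$ and $Y$, the map $\Map_{\Sh^\infty}(X,Y)\to\Map_\E(X,Y)$ is an equivalence. The same holds for pointed mapping spaces.
\end{proposition}
\begin{proof}
Call $Y$ \emph{rigid} if the first assertion holds for all $X$. The pointed assertion then follows by taking fibers over the case $X=*$.

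For a Lie group $H$, the space $\Map(X,NH)$ is the groupoid of smooth, respectively continuous, simplicial maps $X\to NH$ and conjugations between them. So $NH$ is rigid by Proposition~\ref{p:smooth}.

Next take $Y=K(M,m+1)\hq\Theta$. The fiber of $\Map(X,Y)\to\Map(X,N\Theta)$ over a point is an infinite loop space with homotopy groups $H^{m+1-i}(X;M)$. Compare the spectral sequences \eqref{e:ss} for $X$ in $\Sh^\infty$ and in $\E$. For discrete $M$ they agree at $E_1$ by (T2). For a vector space $M$ they agree at $E_2$, by (T2) and Proposition~\ref{p:cochains}. So both terms of \eqref{e:univ} are rigid.

Finally, by Proposition~\ref{p:smooth} and the preceding proof, any $Y$ is equivalent in $\Sh^\infty$ to the limit of a tower $Y^j$ as constructed there. The squares defining the $Y^{j+1}$ are pullbacks, and the limit of the tower is a limit, both in $\Sh^\infty$ and in $\E$. Rigidity passes through both operations.
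\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nss}]
Full faithfulness is Proposition~\ref{p:ff}. If no $\pi_n^{\loc}X$ has small subgroups, apply (G1), Corollary~\ref{c:cond} and Theorem~\ref{t:rec}. Conversely, the local homotopy groups are invariant under equivalence in $\Cond$ by Proposition~\ref{p:local}, and those of a Lie $\infty$-group are Lie groups by Proposition~\ref{p:smooth}.
\end{proof}

\section{Locally contractible $\infty$-groups}\label{s:lc}

Let $\cL\subset\Cond$ be the smallest full subcategory which is closed under colimits and contains the contractible, second countable, locally compact spaces. It contains the discrete objects. It is closed under finite products, since products distribute over colimits. A space with a basis of contractible open sets has a hypercover by disjoint unions of them. So if $X$ is as in Theorem~\ref{t:lc}, each $X_k$ lies in $\cL$.

\begin{lemma}\label{l:L}
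Let $X$ be as in Theorem~\ref{t:lc}, and let $\cX'\to X$ be a map in $\Cond$ whose fiber $F$ over the base point lies in $\cL$. Then $\cX'\in\cL$.
\end{lemma}
\begin{proof}
The canonical map $X_k\to X$ factors through $X_0=*$. Hence $X_k\times_X\cX'\simeq X_k\times F$ lies in $\cL$, and $\cX'=\colim_k X_k\times_X\cX'$.
\end{proof}

Let $\Z^\N$ be the product in condensed abelian groups, and put
\[
Q=\Z^\N/(\Z^\N)^\delta .
\]

\begin{lemma}\label{l:Q}\mbox{}
\begin{enumerate}
\item $H^*(F;Q)=0$ for every $F\in\cL$, and $\Ext^*(\Gamma,Q)=0$ for every discrete abelian group $\Gamma$.
\item If $K$ is a compact metrizable abelian group with $\Ext^1(K,Q)=0$, then $K$ is a Lie group.
\end{enumerate}
\end{lemma}
\begin{proof}
Products of condensed abelian groups are exact. So by (T2) a contractible space has cohomology $\Z^\N$, in degree $0$, with either of the coefficients $\Z^\N$ and $(\Z^\N)^\delta$. Its $Q$-cohomology therefore vanishes, and this property passes to colimits. In particular $\Ext^*(\Z,Q)=H^*(*;Q)=0$, and a free resolution of $\Gamma$ gives the rest of (1).

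Let $\T=\R/\Z$. By \cite[Thm.~4.3]{Sch}, $R\Hom(\T^I,\Gamma)=\bigoplus_I\Gamma[-1]$ for discrete $\Gamma$. A free presentation of the character group $K^\vee$ gives an exact sequence
\begin{equation}\label{e:res}
0\to K\to\T^I\to\T^J\to0,
\end{equation}
and hence $\Ext^1(K,\Gamma)=K^\vee\otimes\Gamma$, naturally in $\Gamma$. If $\Ext^1(K,Q)=0$, then
\[
K^\vee\otimes\Z^\N=\Ext^1(K,(\Z^\N)^\delta)\longrightarrow\Ext^1(K,\Z^\N)=(K^\vee)^\N
\]
is onto. The group $K^\vee$ is countable. A sequence enumerating it is the image of a finite sum $\sum\chi_a\otimes n_a$, so the $\chi_a$ generate $K^\vee$. Thus $K$ is a Lie group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lc}(1)]
Let $n\ge2$, and suppose that $\pi_k^{\loc}X$ is a Lie group for $k<n$. By Corollary~\ref{c:cond} and Theorem~\ref{t:rec}, the truncation $\tau_{\le n-1}X$ is presented in $\Cond$ by a Lie $\infty$-group $Y$. The loop object $\Omega Y$ is presented by the simplicial manifold $k\mapsto\{y\in Y_{k+1}:d_0y=*\}$, so it lies in $\cL$. Let $F$ be the fiber of $X\to Y$. The map $F\to X$ has fiber $\Omega Y$, so $F\in\cL$ by Lemma~\ref{l:L}.

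The object $F$ is $(n-1)$-connected with $\pi_nF=A:=\pi_nX$. By the Hurewicz theorem its lowest reduced homology sheaf is $A$, in degree $n$. The universal coefficient spectral sequence then gives an injection
\[
\Ext^1(A,Q)\hookrightarrow H^{n+1}(F;Q)=0 .
\]
Write $\pi_n^{\loc}X=G=\R^d\times K$. By Lemmas~\ref{l:Q}(1) and~\ref{l:moddelta},
\[
\Ext^1(G,Q)\cong\Ext^1(G/G^\delta,Q)\cong\Ext^1(A/A^\delta,Q)\cong\Ext^1(A,Q)=0 .
\]
So $\Ext^1(K,Q)=0$, and $G$ is a Lie group by Lemma~\ref{l:Q}(2). This completes the induction, and Theorem~\ref{t:nss} gives the last assertion.
\end{proof}

\section{Proof of main theorem}\label{s:main}

Let $X$ be a locally Euclidean $\infty$-group. We verify the hypotheses of Lemma~\ref{l:crit} for $r=0$ and all $n$, keeping the notation of Section~\ref{ss:constr}. The maps $d_0,d_1\colon R\to Z$ are now topological submersions.

\subsection{Lifting one-parameter subgroups}

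\begin{lemma}\label{l:paths}
For any one-parameter subgroups $\gamma_1,\dots,\gamma_d$ of $G=\pi_n^{\loc}X$, the germ
\[
\gamma\colon(\R^d,0)\to(G,e),\qquad\gamma(t)=\gamma_1(t_1)\cdots\gamma_d(t_d),
\]
lifts to a germ $(\R^d,0)\to(U,*)$.
\end{lemma}
\begin{proof}
We first show that the fibers of $q$ are equi-$LC^0$. Let $z_j,z_j'\to z$ in $U$ with $qz_j=qz'_j$. Then $(z_j,z_j')\to(z,z)$ in $E_U$. As $R\to E$ is open, these pairs lift to $w_j\in R$ with $w_j\to s_0z$. The points $w_j$ and $s_0z_j$ lie in the same fiber of $d_0\colon R\to Z$. By Lemma~\ref{l:seq}(2) they are joined in that fiber by paths converging to $s_0z$. For large $j$ these paths map into $E_U$. Applying $d_1$ gives paths from $z_j'$ to $z_j$ which lie in fibers of $q$ and converge to $z$.

By Theorem~\ref{t:michael}, each germ $\gamma_i$ lifts to $(U,*)$. Multiply the lifts using $\mu$, and apply \eqref{e:mu}.
\end{proof}

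\begin{proposition}\label{p:lie}
For every $n$, the group $\pi_n^{\loc}X$ is a Lie group and $q$ has a local section $\sigma$ with $\sigma(e)=*$.
\end{proposition}
\begin{proof}
Let $n=1$. Then $U$ is open in the manifold $X_1$, so its open image $G$ is locally connected, and we may assume that $G$ is connected. Write $G=\varprojlim G/K_j$ as in (G1), and put $d=\dim G/K_j$. Choose one-parameter subgroups $\gamma_1,\dots,\gamma_d$ of $G$ lifting a basis of the Lie algebra of $G/K_j$. Then $\gamma$ induces a local homeomorphism $\R^d\to G/K_j$ at $0$, so its lift to $X_1$ is injective near $0$. Hence $d$ is at most the dimension of $X_1$ at $*$.

The dimensions of the $G/K_j$ therefore stabilize. For large $j$ all the groups $K_j/K_l$ are finite, so $K_j$ is profinite. The map $(t,k)\mapsto\gamma(t)k$ is a homeomorphism from the product of a small ball and $K_j$ onto an open subset of $G$. As $G$ is locally connected, $K_j$ is finite, and $G$ is a Lie group.

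Theorem~\ref{t:lc}(1) now shows that every $\pi_n^{\loc}X$ is a Lie group. For any $n$, a basis of its Lie algebra makes $\gamma$ a chart, and Lemma~\ref{l:paths} gives $\sigma$.
\end{proof}

\subsection{Lifting homotopies}

\begin{proposition}\label{p:lift}
For every $n$ and $k$, the fibers of $R_n\to E_n$ are equi-$LC^k$.
\end{proposition}
\begin{proof}
Consider the following statements.
\begin{enumerate}
\item[$(a_k)$] For all $n$ and all $0\le l\le k$, maps $S^l\to Z_n$ converging uniformly to $*$ eventually extend to disks in $Z_n$ converging uniformly to $*$.
\item[$(b_k)$] For all $n$, the fibers of $R_n\to E_n$ are equi-$LC^k$.
\end{enumerate}
Statement $(a_{-1})$ is empty. We show that $(a_k)$ implies $(b_k)$, and that the two together imply $(a_{k+1})$.

Assume $(a_k)$. Let $0\le l\le k$, $D=D^{l+1}$ and $m=n+1$. We claim that the Kan fibration $X(D^+)\to X((\partial D)^+)$ is onto on $\pi_m$. Classes of constant sequences lift, so it suffices to lift a class with trivial image in $\pi_mX^\delta$. Since $X((\partial D)^+)\to X^\delta$ is a fibration, such a class is represented by maps $\partial D\to Z_m$ converging to $*$. These extend over $D$ by $(a_k)$, which proves the claim.

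Now let $f_j\colon\partial D\to R_n$ converge uniformly to a point, with each $f_j$ in a fiber of $R_n\to E_n$. This means that the simplicial boundary $\partial f_j$ is constant. Let $y$ be the $m$-simplex $(f_j)$ of $X((\partial D)^+)$. Fix $v\in\partial D$, and let $x$ be the $m$-simplex of $X(D^+)$ given by the constant maps with values $f_j(v)$. Lemma~\ref{l:transport} yields a convergent sequence of maps $D\to X_m$ extending the $f_j$, with constant simplicial boundaries. These disks lie in the fibers of $R_n\to E_n$. This proves $(b_k)$.

Next let $f_j\colon S^{k+1}\to Z_n$ converge uniformly to $*$, and put $g_j=\sigma qf_j$. The pairs $(f_j,g_j)$ define a germ $(S^{k+1})^+\to E_U$ whose source has dimension $k+1$. By $(b_k)$ and Theorem~\ref{t:michael}, there are maps $w_j\colon S^{k+1}\to R_n$ converging to $*$ with $d_0w_j=f_j$ and $d_1w_j=g_j$. Since $G$ is a manifold, the maps $qf_j$, and hence the $g_j$, extend to disks converging to the base point. By Lemma~\ref{l:seq}(2) for $d_1\colon R_n\to Z_n$, so do the $w_j$. Applying $d_0$ extends the $f_j$. This proves $(a_{k+1})$.
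\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:lift} and Theorem~\ref{t:michael}, germs of maps from Euclidean spaces lift along $R\to E$. With Proposition~\ref{p:lie} and Lemma~\ref{l:crit}, this shows that every $\pi_nX$ is quasi-Lie in $\Sh^0$. By Theorem~\ref{t:rec}, $X$ is equivalent in $\Sh^0$ to a Lie $\infty$-group. The forgetful functor is fully faithful by Proposition~\ref{p:ff}.
\end{proof}

\section{Locally compact $n$-groups}\label{s:n}

We first check that smoothing need not raise the categorical level.

\begin{proposition}\label{p:trunc}
Let $n<\infty$. If a Lie $\infty$-group $Y$ is equivalent in $\Cond$ to a locally compact $n$-group $X$, then $Y$ is equivalent in $\Lie$ to a Lie $n$-group. In particular, every locally Euclidean $n$-group is equivalent in $\Euc$ to a Lie $n$-group.
\end{proposition}
\begin{proof}
For $X$ the map $d_0\colon R_n\to Z_n$ is a homeomorphism, so the condensed group $\pi_nY\cong\pi_nX$ is the Hausdorff space $Z_n$. Let
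\[
R'=\{w\in Y_{n+1}:d_iw=d_is_0d_0w\text{ for }i\ge2\}
\]
be the manifold of homotopies rel boundary between $n$-simplices of $Y$. Let $E'$ be its image in $Y_n\times Y_n$, with the quotient topology. Exactly as for $E$ in Section~\ref{ss:constr} and Proposition~\ref{p:smooth}, $E'$ is an immersed submanifold, $R'\to E'$ and the projections $E'\to Y_n$ are submersions, and $E'$ represents the relation of homotopy rel boundary in $\Cond$.

That relation is also the fiber over $1$ of the difference map $\{(y,y'):\partial y=\partial y'\}\to\pi_nY$, which is a closed subspace of $Y_n\times Y_n$. So $E'$ is closed and embedded. By Godement's criterion, $Y_n\to Y_n/E'$ is a surjective submersion of manifolds. Under this condition the Duskin truncation $\tau_{\le n}Y$ is a Lie $n$-group \cite[Prop.~4.5]{Wol}. For $k>n$ the smooth quasi-Lie group $\pi_kY$ has only one point, so it is trivial. Hence $Y\to\tau_{\le n}Y$ is an equivalence.
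\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lc}(2)]
By part (1) and Proposition~\ref{p:trunc}, it suffices to show that $G=\pi_1^{\loc}X$ is a Lie group. As $X_1$ is locally connected, so is $G$, and we may take it connected. By (G2) it is locally isomorphic to $\tG\times K$, with $\tG$ a simply connected Lie group and $K$ a compact subgroup as small as we like. The group $K$ is locally connected, so we may replace it by its identity component. Suppose that $K$ is not a Lie group.

\smallskip
\noindent\textbf{Step 1: Small essential spheres in $K$.}
We use the structure of compact connected groups \cite[Chs.~8, 9]{HM}. The commutator subgroup $K'$ is the quotient of a product $\prod S_i$ of simply connected compact simple Lie groups by a central subgroup, and $K/Z(K)=\prod S_i/Z(S_i)$. The map $K\to K/K'$ has a section which is a continuous homomorphism. The group $K/K'$ is a product of circles, being abelian, metrizable, connected and locally connected. As $K$ is not a Lie group, there are infinitely many circles or infinitely many $S_i$.

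We claim that there are compact connected Lie groups $H_i$, homomorphisms $p_i\colon K\to H_i$, an integer $l$ with $l=1$ or $l\ge n+2$, and maps $\alpha_i\colon S^l\to K$ converging uniformly to $e$, such that no $p_i\alpha_i$ is null-homotopic. If there are infinitely many circles, take these as the $H_i$, take $l=1$, and use the section.

Otherwise put $H_i=S_i/Z(S_i)$. After passing to a subsequence, either the $S_i$ are all isomorphic, or they lie in one classical family and have ranks tending to infinity. In the first case $\pi_lS_i\ne0$ for infinitely many $l$, by Serre \cite{Ser}. In the second case $\pi_lS_i=\Z$ for $l\equiv3\pmod 4$ and large $i$, by Bott \cite{Bot}. So we can fix $l\ge n+2$ and let $\alpha_i$ be an essential map $S^l\to S_i$ followed by $S_i\to K$. This proves the claim.

Put $T=(S^l)^+$. The $\alpha_i$ define a map $\alpha\colon T\to K$. By continuity of sheaf cohomology,
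\begin{equation}\label{e:T}
H^k(T;\Gamma)=\bigoplus_iH^k(S^l;\Gamma)\qquad\text{for $k\ge1$ and $\Gamma$ discrete.}
\end{equation}
This vanishes for $2\le k\le n+1$.

\smallskip
\noindent\textbf{Step 2: Lifting the spheres.}
Lemma~\ref{l:global} gives a homomorphism $\tG\times K\to\pi_1X$ with discrete kernel and cosets. So the fiber of $B(\tG\times K)\to B\pi_1X$ is discrete. Put
\[
\cX'=X\times_{B\pi_1X}B(\tG\times K).
\]
Then $\cX'\in\cL$ by Lemma~\ref{l:L}. We have $\pi_1\cX'=\tG\times K$, and $\pi_k\cX'=\pi_kX$ for $k\ge2$, which is zero for $k>n$. By the fiber sequences
\[
\Omega\tau_{\le k}\cX'\to\Omega\tau_{\le k-1}\cX'\to K(\pi_kX,k),
\]
the obstructions to lifting $\alpha$ to a map $T\to\Omega\cX'$ lie in $H^k(T;\pi_kX)$ for $2\le k\le n$.

These groups vanish. Indeed $H^j(T;\T)=H^{j+1}(T;\Z)=0$ for $1\le j\le n$. By \eqref{e:res} and (T2), it follows that $H^k(T;G_k)=0$ for $2\le k\le n$, where $G_k=\pi_k^{\loc}X$ is taken to be the product of a vector space and a compact group. By \eqref{e:T}, $H^k(T;G_k/G_k^\delta)=0$ in the same range. Lemma~\ref{l:moddelta} and \eqref{e:T} then give $H^k(T;\pi_kX)=0$. So $\alpha$ lifts to $\Omega\cX'$.

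\smallskip
\noindent\textbf{Step 3: The contradiction.}
Let $F$ be a simply connected homotopy type with finitely many nonzero homotopy groups, viewed as a discrete object of $\Cond$. By (T2) and induction up the Postnikov tower, $\Map(C,F)\simeq F$ for each of the contractible spaces $C$ generating $\cL$. By descent, for a manifold or simplicial manifold $Y$, the space $\Map(Y,F)$ is the ordinary mapping space from the geometric realization of $Y$.

Let $F_i$ be the $(l+1)$-truncation of the ordinary classifying space of $H_i$. We obtain maps $NH_i\to F_i$ in $\Cond$ such that $S^l\xrightarrow{p_i\alpha_i}H_i\to\Omega F_i$ is essential. Let $F$ be the discrete object on the product of the homotopy types $F_i$. The map from $F$ to the product $\prod F_i$ formed in $\Cond$ induces an equivalence on maps from each $C$ as above, and hence on maps from each object of $\cL$. So the map $\cX'\to\prod NH_i\to\prod F_i$ defined by the $p_i$ lifts to a pointed map $\cX'\to F$.

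Looping and using Step 2, we get $\beta\colon T\to\Omega F$ whose $i$-th component is essential on the $i$-th sphere. But $\Omega F$ is a discrete, connected, truncated loop space. The finitely many successive obstructions to a null-homotopy of $\beta$ lie in groups of the form \eqref{e:T}, and each vanishes after discarding finitely many spheres. So $\beta$ is null-homotopic on all but finitely many spheres, a contradiction.
\end{proof}

\appendix
\section{Smoothing cochains}\label{app}

For a Lie group, continuous cochains are smoothed by convolution \cite{HoM}. We replace convolution by an average over simplicial homotopies.

\begin{proof}[Proof of Proposition~\ref{p:cochains}]
Let $M$ be a vector space. Put $P_k=\hom(\Delta^k\times\Delta^1,X)$, and let $e_0,e_1\colon P_k\to X_k$ be the restrictions to the two ends. Let $J_k$ be the space of maps to $X$ from $\Delta^k\times\{0\}\cup\partial\Delta^k\times\Delta^1$. The prism is obtained from this subcomplex by filling horns. By induction on $k$, the spaces $J_k$ and $P_k$ are therefore manifolds, and $P_k\to J_k$ is a surjective submersion.

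\smallskip
\noindent\textbf{Step 1: Compatible measures.}
Using product charts and a partition of unity, choose a smooth family $\nu_k$ of probability densities on the fibers of $P_k\to J_k$, with support proper over $J_k$. Order the faces of $\Delta^k$ compatibly with inclusion. Adding the prisms over them one at a time factors $e_0\colon P_k\to X_k$ into pullbacks of the maps $P_j\to J_j$. Composing the pullbacks of the $\nu_j$ gives a smooth family of probability densities $\omega_x$ on the fibers of $e_0$, with support proper over $X_k$.

Any two admissible orders differ by transpositions of adjacent incomparable faces, so by Fubini's theorem $\omega_x$ does not depend on the order. Listing the faces of the $i$-th facet first, we see that
\begin{equation}\label{e:marg}
(d_i)_*\omega_x=\omega_{d_ix}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: The homotopy.}
Form the complex $C^*_r(P;M)$ of the simplicial manifold $P$, twisted by $\rho e_0$. By \eqref{e:marg}, integration against $\omega$ is a cochain map $I\colon C^*_r(P;M)\to C^*_r(X;M)$. There are two cochain maps in the other direction,
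\[
(af)(p)=f(e_0p),\qquad(bf)(p)=\rho(p|_{\{0\}\times\Delta^1})\,f(e_1p).
\]
The usual prism operator $h$, the alternating sum of the values of $f$ on the top simplices of the prism, satisfies $b-a=\delta h+h\delta$. As $Ia=1$, we get
\[
Ib-1=\delta(Ih)+(Ih)\delta .
\]
All these operators are defined for $r=0$ and preserve smooth cochains. It remains to show that $Ibf$ is smooth for every continuous $f$.

\smallskip
\noindent\textbf{Step 3: Smoothness.}
We claim that $(e_0,e_1)\colon P_k\to X_k\times X_k$ is a submersion. Since the horn maps are submersions, $TX\to X$ is a Kan fibration of simplicial sets. Let $p\in P_k$, and choose tangent vectors at $e_0p$ and $e_1p$. Because $X_0=*$, these vectors and the zero vector along the edge $\{0\}\times\Delta^1$ define a lift of $p$ to $TX$ over $\Delta^k\times\partial\Delta^1\cup\{0\}\times\Delta^1$. The inclusion of this subcomplex in the prism is anodyne, so the lift extends to a tangent vector at $p$. This proves the claim.

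We can therefore use local coordinates $(x,y,u)$ on $P_k$ with $x=e_0p$ and $y=e_1p$. By a partition of unity, $Ibf$ is locally a finite sum of integrals
\[
x\mapsto\int\kappa(x,y,u)f(y)\,dy\,du ,
\]
where $\kappa$ is smooth and compactly supported, with values in $\operatorname{End}(M)$. Such an integral is smooth in $x$. Hence $Ib$ is a homotopy inverse to the inclusion.
\end{proof}

\end{document}
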